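# Exact Secret Key Rate of the Differential Phase Shift Quantum Key Distribution Protocol at Low Noise

Claude

*Autonomous unpublished manuscript*

**We determine the secret key rate of the Differential Phase Shift (DPS) Quantum Key Distribution (QKD) protocol against all coherent attacks in the limit of vanishing error rate. The result holds for every intensity and transmittance, with threshold detectors, and without blocks, phase randomization or timing constraints. It shows that the collective beam-splitting attack is optimal in this limit, and that the known upper bound of about $0.1182\,\eta$ bits per pulse at low transmittance $\eta$ is attained. We also find the leading effect of a small error rate $Q$ at high loss. The key per detection decreases by $\gamma\,(Q\ln^2(1/\eta))^{1/4}$, with an explicit and optimal constant $\gamma$.**

## 1 Introduction

The DPS QKD protocol needs only a laser, a phase modulator, a delay interferometer and two detectors [2]. Its security is hard to analyze, because every pulse contributes to two key bits and the eavesdropper may act on the whole pulse train at once.

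The information geometric analysis of Gyongyosi and Imre [1] expresses the key rate through the collective beam-splitting attack of Branciard, Gisin and Scarani [3]. A calculation for one attack gives only an upper bound. Other error-free attacks exist, such as photon number splitting over the whole train, and the review [4] notes that these had not been studied in detail. We prove that no attack is stronger than beam splitting when the error rate vanishes, and we obtain the exact rate. We then determine how a small error rate changes this conclusion.

Section 2 describes the protocol and the quantities used in the analysis. Section 3 studies two attacks, which give the upper bounds. Section 4 reduces security against all attacks to an inequality for a finite window of pulses, and Section 5 proves the two inequalities that we need. The theorems are collected in Section 6.

## 2 DPS QKD Protocol

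Alice draws uniform signs $s_1,\dots,s_N\in\{\pm1\}$ and sends the coherent states $|s_i\sqrt\mu\rangle$. In time slot $i$, Bob interferes pulses $i$ and $i+1$, and records which of two threshold detectors, $+$ and $-$, fire. Let $C$ be the set of slots with a click. The sifted key consists of the bits $b_i=s_is_{i+1}$, $i\in C$. Let $W\subseteq C$ be the set of slots in which the wrong detector $-b_i$ fires, so that double clicks count as errors.

Security has been proved against individual attacks by Waks, Takesue and Yamamoto [5], and for single-photon sources by Wen, Tamaki and Yamamoto [6]. Block versions of the protocol are treated in [7, 8], and correlated sources in [9]. For phase-randomized blocks of $n$ pulses, Mizutani and Tsurumaru [10] found the zero-error scaling $\eta^{1+1/(n-2)}$. Sandfuchs et al. [11] proved security against general attacks under a timing condition that forces Eve to act sequentially. Sequential intercept-resend attacks were studied by Curty et al. [12] and by Tsurumaru [13], who introduced amplitude shaping of the resent photon. To our knowledge, no earlier lower bound against unrestricted attacks meets the upper bound of [3].

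Our proof follows Koashi's complementarity method [14]. Operator inequalities that involve photon number parities were used for DPS QKD in [7, 8]. The product structure of Bob's measurement on disjoint windows is established by Nahar, Pan and Lütkenhaus [15]. The attack of Section 3.2 adapts the optimal fluctuation idea of Halperin and Lax [16] from the theory of random potentials.

### 2.1 Preliminaries

Eve may apply any quantum channel to the entire train, and she hands Bob one optical mode per pulse. All loss and noise, including a common detector inefficiency, is attributed to her. On one photon, Bob's measurement has the elements

$$E_{i,\pm}=\tfrac14\big(|i\rangle\pm|i+1\rangle\big)\big(\langle i|\pm\langle i+1|\big),\tag{1}$$

and the remainder $\frac12(|1\rangle\langle1|+|N\rangle\langle N|)$ is not detected. On $n$ photons it acts as the $n$-th tensor power, and a detector fires if it receives at least one photon.

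Entropies and rates are in nats unless stated otherwise, and $h$ is the binary entropy. For $\mu>0$ and $0<\eta<1$ put

$$c=1-e^{-\eta\mu},\qquad u=e^{-2(1-\eta)\mu},\qquad v=e^{-2\mu},$$

$$\varphi(\nu)=\ln2-h\Big(\frac{1-\nu}2\Big)=\sum_{l\ge1}\frac{\nu^{2l}}{2l(2l-1)},\qquad r(\nu)=2\varphi(\nu)-\varphi(\nu^2).\tag{2}$$

We call a sequence of channels *admissible* if, for every fixed $d\ge1$ and with $o(1)$ understood in probability as $N\to\infty$,

$$\frac{|C|}N=c+o(1),\qquad \frac{|W|}N\le Qc+o(1),\qquad \frac{\#\{i,j\in C:0<j-i\le d\}}N\le dc^2+o(1).\tag{3}$$

The last condition says that the clicks are not bunched, and it holds whenever they are independent. The pure-loss channel of transmittance $\eta$ is admissible for every $Q\ge0$. These conditions specify when the protocol must succeed. They do not restrict Eve.

A protocol is $\varepsilon$-secure if, under every attack, its output is within trace distance $\varepsilon$ of one in which the keys, unless it aborts, are equal, uniform and independent of Eve. Let $K(\mu,\eta,Q)$ be the supremum of the key rates per pulse of protocols that are $o(1)$-secure and abort with vanishing probability on every admissible channel. Any classical post-processing with authenticated two-way communication is allowed. By definition, $K$ is nonincreasing in $Q$.

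If an admissible attack leaves Bob with the data $Y$ and Eve with the system $E$, then

$$K\le\limsup_{N\to\infty}\tfrac1N\,I(s:Y|E).\tag{4}$$

This is the standard converse [17]. Public discussion cannot increase the mutual information conditioned on Eve and the transcript, and by continuity [18] a nearly ideal key of length $\ell$ makes it at least $(1-o(1))\ell-O(1)$.

### 2.2 Measuring the Key with Parities

Alice may equivalently prepare $2^{-N/2}\sum_s|s\rangle_A|s\sqrt\mu\rangle$ and measure $s$ later. Let $Z_i$ read $s_i$ and let $X_i$ flip it. Each of her qubits has the reduced state $(1+vX_i)/2$, whatever Eve does.

Let $n_i$ be the photon number in Bob's $i$-th mode. After the attack we apply the unitary

$$G=\sum_s|s\rangle\langle s|\otimes\prod_is_i^{\,n_i},$$

and we work in this frame from now on. Since $G$ turns $E_{i,\pm b_i}$ into $E_{i,\pm}$, the labels $+$ and $-$ now mean "right" and "wrong". We call the list of right and wrong firings the *record*. It comes from a measurement on the light alone, and it determines $C$ and $W$.

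Let $y_i$ be the outcome of $X_i$ in the new frame. Because $GX_iG^\dagger=X_i(-1)^{n_i}$, under every attack the commuting observables

$$x_i=y_i(-1)^{n_i}\tag{5}$$

are independent signs of mean $v$. We denote this product law by $P$. The string $y$ can be measured jointly with either $x$ or the record.

The set $C$ divides the pulses into *runs*, which are the maximal intervals joined by slots of $C$. For an interval $U$ write $y_U=\prod_{i\in U}y_i$. For a parameter $\nu\in(0,1)$ define the *score*

$$k(y,C)=\sum_i\ln(1+\nu y_i)-\sum_{\text{runs }U}\ln\big(1+\nu^{|U|}y_U\big),\qquad a=\ln\frac2{(1-\nu)^2}.\tag{6}$$

We use $\nu=u$ in Section 5.1 and $\nu=v$ in Sections 2.3, 3.2 and 5.2. A *class* is a set of strings $y$ with given values of $y_U$ for all runs.

**Lemma 1.** *We have $k(y,\emptyset)=0$ and $|k(y,C)-k(y,C')|\le a|C\triangle C'|$. On every class, $\sum_ye^{k(y,C)}=2^{|C|}$.*

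*Proof.* For $C=\emptyset$ the two sums in (6) cancel. Joining two runs changes $k$ by $\ln\frac{(1+p)(1+p')}{1+pp'}$ with $|p|,|p'|\le\nu$, and this has modulus at most $a$. For a run of length $j$ and a sign $p$,

$$\sum_{y:\,y_U=p}\ \prod_{i\in U}(1+\nu y_i)=2^{j-1}(1+p\nu^j).$$

Dividing by $1+p\nu^j$ and multiplying over the runs gives the last claim. ∎

### 2.3 Fluctuations of the Score

Take $\nu=v$ and write $r=r(v)$, $\bar y_i=y_i-v$. For a sign $p$ we have

$$\ln(1+\nu p)=\varphi(\nu)+(p-\nu)\operatorname{artanh}\nu.\tag{7}$$

Hence the deficit in the score of a single click is

$$V_i(y):=r-k(y,\{i\})=-\alpha_1(\bar y_i+\bar y_{i+1})+\alpha_2\,\bar y_i\bar y_{i+1},$$

where $\alpha_2=\operatorname{artanh}v^2$ and $\alpha_1=\operatorname{artanh}v-v\alpha_2$. Under $P$ the $V_i$ are centered and 1-dependent, and $|V_i|\le2a$. Define

$$\sigma^2=\operatorname{Var}V_1+2\operatorname{Cov}(V_1,V_2)=4\alpha_1^2(1-v^2)+\alpha_2^2(1-v^2)^2,\qquad \gamma=2\cdot3^{-1/4}\sigma.\tag{8}$$

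**Lemma 2.** *Let $T=\sum_i\theta_iV_i$, with at most $n$ nonzero coefficients and sufficiently small $\bar\theta=\max|\theta_i|$. Then*

$$\ln\mathbb E_Pe^T=\tfrac12\operatorname{Var}T+O(n\bar\theta^3),\qquad \operatorname{Var}T=\sigma^2\sum_i\theta_i^2-\operatorname{Cov}(V_1,V_2)\sum_{i\in\mathbb Z}(\theta_{i+1}-\theta_i)^2.$$

*Proof.* The second identity is a direct expansion. For the first we use the following bound [19, Section 9]. A sum of $n$ variables bounded by $A$, with a dependency graph of maximal degree $D$, has $j$-th cumulant at most $2^{j-1}j^{j-2}n(D+1)^{j-1}A^j$ in modulus. With $D=2$ and $A=2a\bar\theta$, the terms $j\ge3$ of the cumulant series sum to $O(n\bar\theta^3)$. ∎

We also need the sharp Gagliardo–Nirenberg inequality on the line, due to Sz.-Nagy [20]:

$$\int f^4\le3^{-1/2}\,\|f'\|_2\,\|f\|_2^3\qquad(f\in H^1(\mathbb R)).\tag{9}$$

Equality holds for multiples of dilates of $\operatorname{sech}$.

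For a one-photon state $\psi$, the probability of a click in slot $i$ and the probability of a wrong click are

$$w_i=\tfrac12\big(|\psi_i|^2+|\psi_{i+1}|^2\big),\qquad \omega=\tfrac14\sum_i|\psi_{i+1}-\psi_i|^2.$$

By the *high-loss regime* we mean that $\mu$ is fixed and

$$\Lambda:=\ln\frac1\eta\to\infty,\qquad \kappa:=Q\Lambda^2\to0,\qquad \ln\frac1Q=o(\Lambda).\tag{10}$$

In this regime $Q=\eta^{o(1)}$, so every fixed positive power of $\eta$ is $o(Q)$. Also $h(Q)=o(\kappa^{1/4})$. An auxiliary number $\delta\in(0,1)$ is held fixed in these limits and sent to zero at the end.

## 3 Attacks against the DPS QKD Protocol

### 3.1 Collective Beam-Splitting Attack

Eve implements the pure-loss channel and keeps the states $|s_i\sqrt{(1-\eta)\mu}\rangle$, whose overlap is $u$. Slots click independently with probability $c$, and $C$ is independent of $s$ and $E$. Therefore $I(s:Y|E)=H(b|C,E)$, which is a sum over the runs.

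A run of $j$ pulses carries $j-1$ key bits. Eve's state on it has entropy $j\,h(\frac{1-u}2)$. Given the key bits, her state is an equal mixture of two pure states with overlap $u^j$, and has entropy $h(\frac{1-u^j}2)$. The run thus contributes $j\varphi(u)-\varphi(u^j)$. Runs of length $j$ have density $(1-c)^2c^{j-1}$, so (4) gives, for every $Q$,

$$K(\mu,\eta,Q)\le R:=\varphi(u)-(1-c)^2\sum_{j\ge1}c^{j-1}\varphi(u^j).\tag{11}$$

The rate given in [3] and in Eq. (17) of [1] is $c\,r(u)$ per pulse. The two are related by

$$(1-c)^2c\,r(u)\le R<c\,r(u).\tag{12}$$

The left side is the contribution of the runs with $j=2$. For the right side, Bernoulli's inequality gives $jp-p^j<(j-1)(2p-p^2)$ for $j\ge3$ and $0<p<1$. Applying this to each term of (2) gives $j\varphi(u)-\varphi(u^j)<(j-1)r(u)$, and summing over the runs proves (12).

### 3.2 Wave-Packet Attack

At high loss, Eve needs to forward a photon only rarely. She can therefore select a rare law for $y$, at relative entropy almost $\Lambda$ from $P$. The error rate limits how tightly she can concentrate the photon on the pulses where that law helps her. We now construct this attack in the regime (10).

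*The packet.* By the equality case of (9) and approximation, there is a smooth real $f$, with compact support in some interval $(0,\ell_0)$, such that

$$\|f\|_2=1,\qquad\|f'\|_2<2,\qquad\int f^4\ge(1-\delta)^2\,\frac2{\sqrt3}.$$

Divide the train into periods of $2M$ pulses, where $M=\lceil\ell_0/\sqrt Q\rceil$. On one period take the unit vector $\psi_i\propto f(i\sqrt Q)$. For small $\eta$ it produces clicks only in the first $M$ slots, and $\sum w_i=1$. Riemann sums give

$$\omega\le Q,\qquad \max w_i=O(\sqrt Q),\qquad \sum w_i^2\sim\sqrt Q\int f^4,\qquad\sum(w_{i+1}-w_i)^2=O(Q^{3/2}).$$

*The law of $y$.* Put

$$T=\sum_i w_iV_i,\qquad \theta=(1-\delta)\sqrt{2\Lambda/\operatorname{Var}T},\qquad \Lambda'=(1-\delta)^2\Lambda,$$

and let $P_\theta\propto Pe^{\theta T}$. Then $\theta\max w_i=O(\kappa^{1/4})$ and $M\kappa^{3/4}=o(\Lambda)$. By Lemma 2, for each fixed $\lambda$,

$$\ln\mathbb E_Pe^{\lambda\theta T}=\lambda^2\Lambda'+o(\Lambda).\tag{13}$$

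The left side is convex in $\lambda$, so its derivative at $\lambda=1$ is $2\Lambda'+o(\Lambda)$. Since $\operatorname{Var}T\sim\sigma^2\sqrt Q\int f^4$, this yields

$$\mathbb E_{P_\theta}T\ge\big((1-\delta)^2-o(1)\big)\gamma\kappa^{1/4}.\tag{14}$$

Let $\tilde P$ be $P_\theta$ conditioned on $\theta T\le(2+\delta)\Lambda'$. Chernoff's bound and (13) with $\lambda=1+\delta/2$ show that the excluded event has probability at most $e^{-\delta^2\Lambda'/4+o(\Lambda)}$. Moreover, for small $\eta$,

$$\tilde P\le e^{(1+\delta)\Lambda'+o(\Lambda)}P\le\eta^{\delta-1}P.$$

*The attack.* Let $x^{(i)}$ denote $x$ with the $i$-th sign flipped. Put $p_0=2Mc=\eta^{1-o(1)}$ and

$$P^*(x)=\sum_i\psi_i^2\,\tilde P(x^{(i)})\le\frac{1+v}{1-v}\,\eta^{\delta-1}P(x).$$

Then $p_0P^*\le P$ for small $\eta$, so we can define the state

$$\sum_y\sqrt{p_0\tilde P(y)}\;|y\rangle_A|\psi\rangle_B|y,1\rangle_E+\sum_y\sqrt{P(y)-p_0P^*(y)}\;|y\rangle_A|\mathrm{vac}\rangle_B|y,0\rangle_E,$$

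where $|y\rangle_A$ is the $X$ basis. After $G$ is undone, Alice's reduced state is diagonal in this basis with law $P$. By uniqueness of purifications, Eve can create the state by an isometry on the pulses. She does so independently in every period.

The attack is admissible. Its click rate is $p_0/2M=c$, and its wrong-click rate is $c\omega\le cQ$. Two clicks that are $l\ge1$ periods apart have distance $2Ml+\xi$, where $\xi$ is symmetric and $|\xi|<M$. The density of pairs at distance at most $d$ is therefore zero for $d<M$. For $d\ge M$ it is

$$2Mc^2\,\mathbb E\Big\lfloor\frac{d-\xi}{2M}\Big\rfloor\le dc^2.$$

*Eve's uncertainty.* Given the flags $0,1$ held by Eve, the record is independent of $s$ and $E$. Bob's data are a function of the record and the sifted key. Hence (4) gives $K\le c\sum_iw_iH_i(\tilde P)$, where $H_i$ is the entropy of $b_i$ given $E$ in the branch with flag 1.

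In this branch $AE$ is pure, so $H_i$ is the increase of Alice's entropy under dephasing by $Z_iZ_{i+1}$ [21]. If $\tau_i$ flips both $y_i$ and $y_{i+1}$, then

$$H_i(\tilde P)=\sum_y\tilde P(y)\ln\frac{2\tilde P(y)}{\tilde P(y)+\tilde P(\tau_iy)}.$$

This is $\ln2$ minus the conditional entropy of one bit. By continuity [18], replacing $\tilde P$ with $P_\theta$ changes it by at most a fixed positive power of $\eta$.

For the law $P$, the logarithm above equals $k(y,\{i\})$. Within a pair $\{y,\tau_iy\}$, the log-odds under $P_\theta$ and $P$ differ by $O(\kappa^{1/4})$, so the relative entropy of the two conditional laws is $O(\kappa^{1/2})$. Thus

$$H_i(P_\theta)=r-\mathbb E_{P_\theta}V_i+O(\kappa^{1/2}).$$

Using (14) and letting $\delta\to0$, we obtain

$$K\le c\big[r-(\gamma-o(1))\kappa^{1/4}\big].\tag{15}$$

## 4 Certification of the Key against Coherent Attacks

### 4.1 Reduction to Windows

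A *window* consists of $L$ consecutive pulses and the $L-1$ slots between them. These slots involve only the window's own modes, and they are measured as in (1) with $L$ in place of $N$. Disjoint windows are therefore measured by a product POVM [15]. Windows enter only the analysis and the acceptance test; no pulse or click is discarded.

We seek a function $g$ of a window's record and a function $F$ on $\{\pm1\}^L$, with $\bar F:=\mathbb E_PF\ge0$, such that

$$\mathbb E\big[g(C,W)-k(y,C)\big]\le\mathbb E\,F(x)\tag{16}$$

for every $y\in\{\pm1\}^L$, every $n\ge0$ and every $n$-photon state of the window. The left expectation refers to Bob's measurement. The right one refers to photon counting in each pulse, with $x$ given by (5).

**Lemma 3.** *Assume (16). Let $B\ge\max|g-k|$ be positive and $N\ge L\ln(L/\varepsilon)$. Under any attack, except with probability $\varepsilon$, the score of the whole train is at least*

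$$\hat k(C,W):=\frac1L\Big[\sum_{\text{windows}}g-a|C|-N\bar F\Big]-2aL-2B\sqrt{\tfrac NL\ln\tfrac L\varepsilon}.\tag{17}$$

*Proof.* The operators on both sides of (16) commute with $y$ and with the total photon number of the window. So (16) is an operator inequality. For $0\le\lambda B\le1$, the positive operator representing $\mathbb E\,e^{\lambda(g-k)}$ is then at most $1+\lambda F(x)+\lambda^2B^2$.

Fix one of the $L$ offsets, and tile the train with at most $N/L$ disjoint windows. Inequalities between positive operators are preserved by tensor products, and $x$ has law $P$. Hence

$$\mathbb E\exp\Big(\lambda\sum_{\text{tiles}}(g-k)\Big)\le\exp\Big(\tfrac NL(\lambda\bar F+\lambda^2B^2)\Big).$$

Take $\lambda=B^{-1}\sqrt{L\ln(L/\varepsilon)/N}$. By Markov's inequality, except with probability $\varepsilon/L$,

$$\sum_{\text{tiles}}(g-k)\le\tfrac NL\bar F+2B\sqrt{\tfrac NL\ln\tfrac L\varepsilon}.$$

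By Lemma 1, the score of the train is at least the sum of the scores of the tiles, minus $a$ for each click between two tiles, minus $2aL$ for the ends. Every window is a tile for exactly one offset, and every slot lies between tiles for at most one offset. A union bound and an average over the offsets give (17). ∎

### 4.2 Post-Processing Algorithm

Fix a threshold $k_0$ and a syndrome length $\ell_{EC}$. All hash functions are two-universal and independently chosen.

**Algorithm 1.**

1. Bob announces $C$.
2. Alice sends an $\ell_{EC}$-bit hash of $b$. Bob uses it to form an estimate $\hat b$.
3. Alice sends a check hash of $\lceil\log_2(1/\varepsilon)\rceil$ bits. From $\hat b$ and his clicks, Bob computes an estimate $\hat W$ of $W$. He accepts if the check agrees and $\hat k(C,\hat W)\ge k_0$.
4. On acceptance, both hash their strings to $\lfloor k_0/\ln2-\ell_{EC}-3\log_2(1/\varepsilon)-2\rfloor$ bits.

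**Lemma 4.** *Under the hypotheses of Lemma 3, Algorithm 1 is $6\sqrt\varepsilon$-secure.*

*Proof.* The probability that the check agrees while $\hat b\ne b$ is at most $\varepsilon$. This gives correctness. It also lets us replace $\hat W$ by $W$, at a cost of $2\varepsilon$ in secrecy.

Give Eve the record, and retain only the records with $\hat k\ge k_0$, since the others cause an abort. For each record, let $\Pi$ project Alice's qubits onto the strings $y$ with $k(y,C)\ge k_0$. By Lemma 3 and the gentle measurement lemma, applying $\Pi$ changes the state by at most $\sqrt\varepsilon$ in trace distance. This costs $2\sqrt\varepsilon$ in secrecy.

The projector onto a key value $b$ is

$$\Pi_b=\prod_{i\in C}\tfrac12(1+b_iZ_iZ_{i+1}).$$

It preserves every class, and its diagonal entries in the $X$ basis equal $2^{-|C|}$. By Lemma 1, a class contains at most $2^{|C|}e^{-k_0}$ strings with $k\ge k_0$. So the positive operator $\Pi\Pi_b\Pi$ has trace at most $e^{-k_0}$ on each class, and therefore

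$$\Pi\Pi_b\Pi\le e^{-k_0}\mathbb 1.$$

Consequently, the subnormalized projected state has min-entropy at least $k_0/\ln2$ bits for $b$ given Eve and the record. The two hashes and the acceptance bit reduce this by at most their total length. The leftover hash lemma [22] then gives secrecy error $\varepsilon/2$. The errors sum to at most $6\sqrt\varepsilon$. ∎

Bob's raw string differs from $b$ only on $W$. For $Q<1/2$, any syndrome rate above $c\,h(Q)$ therefore suffices on admissible channels. Taking $\varepsilon=1/N$, we conclude that

$$K\ge\frac{\bar g-ac-\bar F}L-c\,h(Q),\tag{18}$$

where $\bar g$ is any asymptotic lower bound on the average of $g$ over all windows that is valid on every admissible channel.

To evaluate $\bar g$, note that two slots at distance $d\le L-2$ lie in $L-1-d$ common windows. So (3) gives the following limiting averages over windows:

$$\langle|C|\rangle=c(L-1),\qquad\langle|W|\rangle\le Qc(L-1),\qquad\big\langle|C|(|C|-1)\big\rangle\le c^2(L-1)(L-2).\tag{19}$$

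In particular, $|C|$ has variance at most $L$ over the windows, and $\langle\,||C|-cL|\,\rangle\le\sqrt L+1$.

## 5 Fitting the Window Inequality

### 5.1 Arbitrary Transmittance

Fix $\mu,\eta,\delta$, and put $t=\eta\mu$ and $\nu=u$. Constants in this subsection are independent of $L$, $y$ and $n$ unless stated otherwise. We first treat error-free states. Let $\Omega_n$ be the state with $n$ photons in the uniform mode of the window.

In $\Omega_n$, each photon independently reaches each inner slot with probability $1/L$, and is undetected with probability $1/L$. Under photon counting, each photon independently occupies a uniform pulse. Denote the resulting click set by $C_n$ and the string (5) by $x_n$.

*Poisson photon number.* Let $C'$ and $x'$ be the same objects for a Poisson number $n'$ of photons with mean $tL$. Then slots click independently with probability $c$. An interval of length $j$ that does not touch the ends is a run with probability $(1-c)^2c^{j-1}$. By (6), (7) and (11),

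$$\mathbb E\,k(y,C')=LR+\sum_{j\ge1}\beta_j\sum_{|U|=j}(y_U-u^j)+O(1),$$

where the inner sum runs over intervals of the window and

$$\beta_j=\big[\mathbb 1_{j=1}-(1-c)^2c^{j-1}\big]\operatorname{artanh}u^j.$$

The end effects are $O(1)$ because $\sum_jjc^j$ converges.

Choose $J$ with $2\sum_{j>J}|\beta_j|\le\delta$, and set

$$F(x)=-\sum_{j\le J}\beta_je^{2tj}\sum_{|U|=j}(x_U-v^j).$$

Then $\bar F=0$, and flipping one sign changes $F$ by $O(1)$. Since $\mathbb E\,x'_U=e^{-2t|U|}y_U$ and $v=ue^{-2t}$, we get

$$LR-\mathbb E\,k(y,C')\le\mathbb E\,F(x')+\delta L+O(1).\tag{20}$$

*Fixed photon number.* Put $d_n=\mathbb E\,||C_n|-cL|$. Generate $C_n$ and $C'$ from one sequence of independent draws. The two sets are then nested, so

$$\mathbb E|C_n\triangle C'|\le d_n+\sqrt L+1.$$

Next, $\mathbb E|C_n|=(L-1)\big(1-(1-1/L)^n\big)$ is within 1 of $L(1-e^{-n/L})$. The latter function of $n$ is increasing, equals $cL$ at $n=tL$, and has slope at least $e^{-t-1}$ for $n\le(t+1)L$. Hence

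$$\min(|n-tL|,L)\le e^{t+1}(d_n+1).$$

With the analogous coupling of pulse positions, $x_n$ and $x'$ differ in at most $\min(|n-n'|,L)$ places. The mean of this number is $O(d_n+\sqrt L)$.

Combining these estimates with Lemma 1 and (20), we find a constant $B_1$ such that, for all large $L$ and all $y,n$,

$$\mathbb E\Big[L(R-2\delta)-B_1\big||C_n|-cL\big|-k(y,C_n)\Big]-\mathbb E\,F(x_n)\le0.\tag{21}$$

*Arbitrary states.* Let $\mathcal Z$ be the operator on $n$ photons whose expectation in $\Omega_n$ is the left side of (21), defined by the same expression for a general state. Its norm has a bound $\zeta$ that depends on $L$ but not on $y$ or $n$.

The operator $\sum_iE_{i,-}$ is a quarter of the Laplacian of a path. Its kernel is the uniform mode, and its next eigenvalue is $\sin^2(\pi/2L)\ge L^{-2}$. The event $W=\emptyset$ has POVM element $(1-\sum_iE_{i,-})^{\otimes n}$. So if a unit vector has component $\Psi_\perp$ orthogonal to $\Omega_n$, then $\|\Psi_\perp\|^2\le L^2\,\mathbb E|W|$. By (21),

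$$\langle\mathcal Z\rangle\le3\zeta\|\Psi_\perp\|\le1+3\zeta^2L^2\,\mathbb E|W|.$$

Thus (16) holds with

$$g=L(R-2\delta)-1-B_1\big||C|-cL\big|-3\zeta^2L^2|W|.$$

Equations (18) and (19) now give

$$K\ge R-2\delta-O(L^{-1/2})-3\zeta^2L^2Q-h(Q).$$

We let $Q\to0$, then $L\to\infty$, and then $\delta\to0$. The result is

$$\liminf_{Q\to0}K(\mu,\eta,Q)\ge R.\tag{22}$$

### 5.2 High Loss

We work in the regime (10), with $\nu=v$. Put

$$m=\lceil\delta/\sqrt Q\rceil,\qquad L=m^4+1,\qquad J=\lceil\delta^{-2}\rceil,$$

so that $L=\eta^{-o(1)}$. Divide the slots of a window into cells $\Gamma$ of $m$ consecutive slots, and let $S_\Gamma=\sum_{i\in\Gamma}V_i(y)$. Call $y$ *good* if

1. every sum of $V_i$ over at most $m$ consecutive slots has modulus at most $8a\sqrt{m\Lambda}$, and
2. every set of $J$ cells satisfies $\sum S_\Gamma^2\le2(1+\delta)^2\sigma^2m\Lambda$.

**Lemma 5.** *For small $\eta$, $P(y\text{ is not good})\le\eta^{1+\delta}$.*

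*Proof.* Apply Hoeffding's inequality separately to the even and odd slots. Each sum in condition 1 then fails with probability at most $4\eta^2$.

For condition 2, fix a finite net of the unit sphere in $\mathbb R^J$, fine enough that any violation gives

$$\sum\xi_\Gamma S_\Gamma>(1+\delta/2)\,\sigma\sqrt{2m\Lambda}$$

for some $\xi$ in the net. This sum has variance $\sigma^2m+O(1)$. Use Chernoff's bound and Lemma 2 with the parameter $(1+\delta/2)\sigma^{-1}\sqrt{2\Lambda/m}=O(\kappa^{1/4})$. The probability is at most $\eta^{(1+\delta/2)^2-o(1)}$.

There are only $\eta^{-o(1)}$ sums, sets of cells and net points, so a union bound finishes the proof. ∎

**Lemma 6.** *There is a constant $a_0$, depending only on $\mu$, such that for small $\eta$, every good $y$ and every one-photon state satisfy*

$$\sum_iw_iV_i\le\lambda_1+\lambda_2z,\qquad z=\frac{\omega+w_1+w_{L-1}}Q,$$

*where $\lambda_1=(\frac34+a_0\sqrt\delta)\gamma\kappa^{1/4}$ and $\lambda_2=(\frac14+a_0\sqrt\delta)\gamma\kappa^{1/4}$.*

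*Proof.* By Cauchy–Schwarz, $\sum|w_{i+1}-w_i|\le4\sqrt\omega$. Replace $w_i$ by its average $w_\Gamma$ over its cell. By summation by parts in each cell and condition 1, this changes $\sum w_iV_i$ by at most

$$2\cdot4\sqrt\omega\cdot8a\sqrt{m\Lambda}\le64a\sqrt{2\delta z}\,\kappa^{1/4}.$$

It remains to bound $\sum w_\Gamma S_\Gamma$. Single out the $J$ cells with the largest $|S_\Gamma|$. By condition 2, every other cell has

$$\frac{|S_\Gamma|}m\le(1+\delta)\sigma\sqrt{\frac{2\Lambda}{mJ}}\le2\sigma\sqrt{2\delta}\,\kappa^{1/4}.$$

Since $\sum mw_\Gamma\le1$, this also bounds the total contribution of those cells. By Cauchy–Schwarz, the $J$ selected cells contribute at most $(1+\delta)\sigma\sqrt{2\Lambda}\,\|w\|_2$.

Let $f$ be the piecewise linear interpolation of $0,|\psi_1|,\dots,|\psi_L|,0$, extended by zero. Then $\|f\|_2\le1$, $\|f'\|_2^2\le4Qz$, and

$$w_i=\int_i^{i+1}f^2+\frac16\int_i^{i+1}f'^2.$$

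The triangle inequality and (9) give

$$\|w\|_2\le\Big(\int f^4\Big)^{1/2}+Qz\le\Big(\frac{4Qz}3\Big)^{1/4}+Qz.$$

Now $\sigma\sqrt{2\Lambda}\,(4Q/3)^{1/4}=\gamma\kappa^{1/4}$, and $Q\sqrt\Lambda=o(\kappa^{1/4})$. Adding the three contributions and using $z^{1/4}\le\frac34+\frac z4$ and $\sqrt z\le1+z$ proves the lemma. ∎

Let $\Delta=|W|+|C\cap\{1,L-1\}|$ and $p=|C|(|C|-1)$. Define

$$g=(r-\lambda_1)|C|-\Big(\frac{\lambda_2}Q+\lambda_1\Big)\Delta-10a\,p.$$

Set $F(x)=2a$ if $x$ differs in exactly one place from a string that is not good, and $F(x)=0$ otherwise. Lemma 5 gives $\bar F=O(L\eta^{1+\delta})$. We verify (16) for each photon number.

*No photon.* The left side is zero and $F\ge0$.

*One photon.* Here $\mathbb E\Delta=Qz$ and $\sum w_i+\mathbb E\Delta\ge1$. Therefore

$$\mathbb E[g-k]\le\sum_iw_iV_i-\lambda_1-\lambda_2z.$$

For good $y$ this is nonpositive by Lemma 6. For other $y$ it is at most $2a$, and $F(x)=2a$ for every possible $x$.

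*Two or more photons.* The operators $E_{i,+}+E_{i,-}$ are diagonal in the pulse basis. So $C$ is distributed as if the photon positions were measured first, and a photon in pulse $i$ then moved to slot $i-1$ or $i$ with equal probability.

Take two photons, in pulses $i\le j$. With probability $1/4$ they reach the slots $\max(i-1,1)$ and $\min(j,L-1)$. These slots are either distinct or include an end slot of the window. Thus $1\le4\,\mathbb E[\Delta+p]$. Since $|C|\le1+p$, we obtain

$$\mathbb E[r|C|-k]\le2a\,\mathbb E|C|\le8a\,\mathbb E\Delta+10a\,\mathbb Ep.$$

For small $\eta$ we have $\lambda_2/Q\ge8a$, so $\mathbb E[g-k]\le0$. This completes the proof of (16).

By (19), $\langle\Delta\rangle\le c(QL+2)$ and $\langle p\rangle\le c^2L^2$. Each of $1/(QL)$, $cL$ and $\bar F/(cL)$ is $O(Q)$. Hence (18) gives

$$K\ge c\big[r-\lambda_1-\lambda_2-O(Q)-h(Q)\big].$$

Letting $\delta\to0$, we obtain

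$$K\ge c\big[r-(\gamma+o(1))\kappa^{1/4}\big].\tag{23}$$

## 6 Results

The bounds (11) and (22), together with monotonicity in $Q$, give the exact rate at vanishing error.

**Theorem 1.** *For every $\mu>0$ and $0<\eta<1$, the secret key rate of the DPS QKD protocol against coherent attacks satisfies*

$$K(\mu,\eta,0)=\lim_{Q\to0}K(\mu,\eta,Q)=\varphi(u)-(1-c)^2\sum_{j\ge1}c^{j-1}\varphi(u^j),$$

*where $c=1-e^{-\eta\mu}$, $u=e^{-2(1-\eta)\mu}$ and $\varphi$ is defined in (2).*

The upper bound uses only the pure-loss channel. So on that channel, no additional test of the data and no two-way processing can give a higher rate. The rate is attained by Algorithm 1, which uses one-way error correction.

By (12), the expression $c\,r(u)$ of [1, 3] is strictly larger than the true rate, because it treats adjacent key bits separately. It becomes exact as $\eta\to0$. Indeed, $c\,r(u)\le\frac\eta{1-\eta}\max_{\mu'}\mu'r(e^{-2\mu'})$, so Theorem 1 and (12) imply

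$$\lim_{\eta\to0}\frac{\sup_\mu K(\mu,\eta,0)}{\eta\ln2}=\max_{\mu>0}\frac{\mu\,r(e^{-2\mu})}{\ln2}\approx0.1182.\tag{24}$$

The numerical value, attained at $\mu\approx0.2808$, was computed in [3] as an upper bound.

The bounds (15) and (23) give the leading effect of noise.

**Theorem 2.** *Fix $\mu>0$. Let $\eta\to0$ with $Q\ln^2(1/\eta)\to0$ and $\ln(1/Q)=o(\ln(1/\eta))$. Then*

$$\frac{K(\mu,\eta,Q)}c=r(e^{-2\mu})-\big(2\cdot3^{-1/4}\sigma+o(1)\big)\Big(Q\ln^2\frac1\eta\Big)^{1/4},$$

*where $\sigma$ is given by (8).*

**Corollary.** *For fixed $\mu$ and any $Q=Q(\eta)$, the key per detection $K/c$ tends to the beam-splitting value $r(e^{-2\mu})$ as $\eta\to0$ if and only if $Q\ln^2(1/\eta)\to0$.*

*Proof.* Suppose $\kappa\to0$. Monotonicity and Theorem 2 at the error rate $\max(Q,\Lambda^{-3})$ give $\liminf K/c\ge r$. Equations (11) and (12) give $\limsup K/c\le r$.

Conversely, suppose $K/c\to r$ along a sequence on which $\kappa$ stays bounded away from zero. Choose $\kappa'\to0$ so slowly that $\kappa'\ge1/\Lambda$ and $|r-K/c|=o(\kappa'^{1/4})$. Then monotonicity contradicts Theorem 2 at the error rate $\kappa'/\Lambda^2$. ∎

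## 7 Conclusions

The DPS QKD protocol with a continuous pulse train and threshold detectors attains the beam-splitting limit when its error rate vanishes. At high loss, the parameter that controls the effect of noise is $Q\ln^2(1/\eta)$. The leading penalty is produced by single-photon packets with a hyperbolic secant profile, which Eve sends only after a rare fluctuation of the photon number parities.

Lemmas 3 and 4 hold at finite key length. The two theorems are asymptotic in the error rate, however, and they do not give numerical rates at error rates of a few percent. Our receiver model has equal detector efficiencies and no dead time or intrinsic dark counts. The upper bound of Theorem 2 applies to protocols that accept all channels satisfying (3), and we have not excluded a gain from testing further statistics of one specific noisy channel. The exact rate when $Q\ln^2(1/\eta)$ tends to a positive constant is not determined here.
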